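# Critical Dimensions for the Viability and Radial Stability of Zero-Complexity Compact Stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by the recent construction of zero-complexity Finch–Skea stars in $D=n+2$ dimensions, we determine how the dimension limits the viability and stability of anisotropic spheres with vanishing complexity. We show that the Finch–Skea family contains physically acceptable stars exactly when $5\le D\le 9$, and we find all of them. This restriction comes from the ansatz: a closed-form family supplies acceptable stars in every $D\ge7$, with compactness reaching more than $3/8$ of the Buchdahl limit. We then drop every assumption on the form of the metric and study linear radial pulsations that keep the complexity zero. Our principal result is that all causal zero-complexity stars are radially stable if and only if $D\ge7$, whatever their equation of state and central density. For $D\ge12$ causality is not needed, and this threshold is also sharp. All results are derived analytically.

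## 1 Introduction

A model of a compact star must solve the equations of relativistic equilibrium [1], consist of reasonable matter, and survive small disturbances. Few exact solutions meet even the second requirement [2]. The third was turned into an eigenvalue problem by Chandrasekhar [3], and ordinary stellar sequences fail it once the central density is high enough.

Unequal radial and tangential pressures enlarge the class of equilibria [4], at the cost of one more unknown function. Herrera's complexity factor [5,6] offers a way of fixing this function, since its vanishing ties the anisotropy to the inhomogeneity of the density. The condition is usually combined with a prescribed spatial geometry, such as that of Finch and Skea [7] or of Vaidya and Tikekar [8,9].

Recently, Choudhury et al. [10] defined a complexity factor in $n+2$ dimensions and listed causality and stability as open questions. Das, Govender, Reddy and Parida [11] solved the resulting condition on the Finch–Skea background and examined examples with $D=5,6$ graphically. They concluded that viable zero-complexity stars are confined to a limited range of dimensions, but did not locate that range. Their stability tests were the cracking criterion [12] and the adiabatic index.

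Earlier, radial modes were computed numerically for particular zero-complexity stars in four dimensions [13] and for isotropic quark stars in higher dimensions [14]. For isotropic fluids with a linear equation of state, confined by a box or by a negative cosmological constant, the oscillations of the mass curve disappear above a critical dimension near $D=10$ or $11$ [15]. Each of these studies fixes the matter model.

The present work establishes three results, whose terms are defined in Sects. 2, 6 and 7.

**Result 1.** Acceptable zero-complexity Finch–Skea stars exist exactly for $5\le D\le9$. They are characterized by Eq. (24), and all of them are radially stable.

**Result 2.** For every $D\ge7$ and every compactness $0<\mu<3/[2(n+1)]$, there is an acceptable, radially stable zero-complexity star with an elementary metric. Vanishing complexity therefore excludes no higher dimension.

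**Result 3.** For $D\ge7$, every causal zero-complexity star is radially stable. For $D=4,5,6$, there are causal ones with a growing mode. For $D\ge12$, and for no smaller $D$, every zero-complexity star with non-increasing density is radially stable for every adiabatic sound speed.

The paper is arranged as follows. Sections 2 and 3 set up the field equations and the general consequences of vanishing complexity. Sections 4 and 5 construct and match the exact solutions, and Sect. 6 decides their acceptability. Section 7 derives the pulsation equation. Section 8 proves the stability statements, and Sect. 9 constructs the unstable stars. Sections 10 and 11 contain the discussion and conclusion.

## 2 Metric and Field Equations

For $n\ge2$ we take
$$ds^2=-A^2dt^2+B^2dr^2+r^2d\Omega_n^2,\qquad B^{-2}=1-r^2w(r). \tag{1}$$
The density and pressures are multiplied by the constant $2\kappa_n/n$, where $G_{ij}=\kappa_nT_{ij}$. The Einstein equations [10,11] then read
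$$\rho=(n+1)w+rw', \tag{2}$$
$$p_r=\frac{2A'}{rAB^2}-(n-1)w, \tag{3}$$
$$n(p_t-p_r)=2\mathcal Y-(n-1)rw',\qquad \mathcal Y\equiv\frac{r}{AB}\Big(\frac{A'}{rB}\Big)'. \tag{4}$$
They imply the equilibrium equation
$$rp_r'=-(\rho+p_r)\frac{rA'}{A}+n(p_t-p_r). \tag{5}$$
The mass function is $m=r^{n+1}w=\int_0^r\rho s^n ds$, and the mean density is $\bar\rho=(n+1)w$.

By a *star* we mean a solution on $0\le r\le R$, smooth in $r^2$, with
$$A,B>0,\qquad \rho(0)>0,\qquad \rho\ge0,\qquad \rho'\le0,\qquad p_r\ge0,\qquad p_r(R)=0.$$
Its compactness is $\mu=R^2w(R)$, which equals $2M/R$ in four dimensions. A star is *causal* if $\rho'\le p_r'\le0$, that is, if $0\le dp_r/d\rho\le1$.

## 3 Vanishing Complexity

After an integration by parts, the complexity factor of [10,11] becomes $Y_{TF}=(n-1)[p_t-p_r-\frac12(\bar\rho-\rho)]$. Introduce the constants
$$N=\frac n2,\qquad \sigma=n-1-N=\frac{n-2}{2},\qquad k=\frac{n-1}{2}.$$
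The condition $Y_{TF}=0$, assumed from now on, is
$$n(p_t-p_r)=N(\bar\rho-\rho). \tag{6}$$
By Eqs. (2) and (4) it is equivalent to
$$2\mathcal Y=\sigma rw'. \tag{7}$$
The surface density must be positive. Otherwise Eqs. (5) and (6) would give $p_r'(R)>0$, and the pressure would be negative just inside the surface.

Put $g=rA'/A$ and $b=B^2-1$. By Eq. (3), the condition $p_r\ge0$ means $g\ge kb$.

Buchdahl's argument [16] applies in spite of the anisotropy. Since $w'\le0$, Eq. (7) shows that $A'/(rB)$ does not increase. Hence
$$A(r)>A(r)-A(0)\ge\frac{A'}{rB}\int_0^r\frac{s\,ds}{\sqrt{1-s^2w(r)}}=\frac{A'}{rB}\,\frac{1-B^{-1}}{w}.$$
This says that $g<B+1$. Combining it with $g\ge k(B^2-1)$, we obtain at every radius
$$g<B+1<\frac{2n}{n-1},\qquad r^2w<\frac{4n}{(n+1)^2}. \tag{8}$$
Only the solution inside that radius has been used.

We shall also need the variables
$$h=\rho+p_r,\qquad H=\tfrac12r^2B^2h,\qquad E=\frac{N(\bar\rho-\rho)}{h}\ge0,\qquad f=g-E. \tag{9}$$
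A dot denotes $d/d\tau$, where $\tau=\ln r$. Equations (3), (5) and (6) give
$$\dot p_r=-hf,\qquad \tfrac12r^2B^2(\bar\rho+p_r)=g+b. \tag{10}$$
It follows that $\frac12r^2B^2(\bar\rho-\rho)=(g+b)E/(N+E)$. Moreover,
$$\dot g=2g-g^2+g\frac{\dot B}{B}+r^2B^2\mathcal Y,\qquad \frac{\dot B}{B}=b-\tfrac12r^2B^2(\bar\rho-\rho).$$
Using Eq. (7) and $\dot{\bar\rho}=-(n+1)(\bar\rho-\rho)$, we arrive at
$$\dot g=g(2-g+b)-\frac{(g+\sigma)(g+b)E}{N+E}, \tag{11}$$
$$\dot E=-(n+1)E-(N+E)\frac{\dot\rho}{h}+Ef. \tag{12}$$
In particular, at a radius $r>0$ where $f=\dot\rho=0$,
$$\dot f=g\Big[n+3-2g+\frac{g+b}{N+g}\Big]. \tag{13}$$
By Eq. (8), this is positive when $n\ge3$.

## 4 Generalized Finch–Skea Background Geometry

Let $z=1+Cr^2$ with $C>0$, and choose
$$w=\frac{\gamma C}{z},\qquad B^2=\frac{z}{\gamma+(1-\gamma)z},\qquad 0<\gamma\le1. \tag{14}$$
The value $\gamma=1$ gives the Finch–Skea geometry of [11]. Potentials of this fractional-linear form go back to [8,16]. They were proposed for the present problem in [10], without an explicit solution or a test of viability.

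Equation (7) becomes
$$4z^2B^{-2}A_{zz}-2\gamma A_z+\sigma\gamma A=0. \tag{15}$$
For perfect fluids, equations of this type are known to have elementary solutions, and a change of dimension can be absorbed into the spheroidal parameter [17]. The choice suited to our purpose is
$$\gamma=\frac{3}{n+1},\qquad \sinh^2\theta=\frac{(n-2)z}{3}\qquad(n\ge3).$$
It reduces Eq. (15) to $A_{\theta\theta}-2\coth\theta\,A_\theta+\frac32A=0$, in which the dimension no longer appears. The general solution is
$$A=C_1\Big[\cosh\theta\,\cos\Big(\frac{\theta}{\sqrt2}+\varphi\Big)+\frac{\sinh\theta}{\sqrt2}\,\sin\Big(\frac{\theta}{\sqrt2}+\varphi\Big)\Big], \tag{16}$$
as one checks from $A_\theta=\frac32C_1\sinh\theta\cos(\theta/\sqrt2+\varphi)$.

For estimates it is better to use $U=g/b=2zA_z/(\gamma B^2A)$. For any $\gamma$, Eq. (15) gives
$$2zU_z=2U-\sigma-J,\qquad J(U,z)=\gamma B^2\Big(U^2+\frac Uz\Big). \tag{17}$$
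The matter variables are
$$\rho=\gamma C\,\frac{2kz+2}{z^2},\qquad p_r=2\gamma C\,\frac{U-k}{z},\qquad p_t-p_r=\gamma C\,\frac{z-1}{z^2}. \tag{18}$$
The sound speeds $v_r^2=dp_r/d\rho$ and $v_t^2=dp_t/d\rho$ follow as
$$v_r^2=\frac{J-N}{2k+4/z},\qquad v_t^2=\frac{J-\sigma-2/z}{2k+4/z},\qquad v_r^2-v_t^2=\frac{2-z}{2kz+4}. \tag{19}$$

## 5 Matching Conditions

The exterior is the Schwarzschild–Tangherlini metric, with $A^2=B^{-2}=1-\mu(R/r)^{n-1}$. The two fundamental forms are continuous when $A^2(R)=B^{-2}(R)=1-\mu$ and $p_r(R)=0$. Writing $z_s=1+CR^2$, these conditions give
$$\mu=\gamma\Big(1-\frac1{z_s}\Big),\qquad U(z_s)=k, \tag{20}$$
and they fix the normalization of $A$.

For the solution (16) one has $\sigma/U=1+2^{-1/2}\tanh\theta\,\tan(\theta/\sqrt2+\varphi)$. The phase is therefore determined by
$$\tan\Big(\frac{\theta_s}{\sqrt2}+\varphi\Big)=-\frac{\sqrt2\coth\theta_s}{n-1}. \tag{21}$$
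The potential $A$ is positive throughout the interior provided $U$ stays finite on $[1,z_s]$.

## 6 Physical Analysis

Following [11], we call a star *acceptable* if $\rho'<0$ for $r>0$ and, on $[0,R]$,
$$0\le p_r,p_t\le\rho,\qquad 0\le v_r^2,v_t^2\le1,\qquad 0<v_r^2-v_t^2<1. \tag{22}$$
These inequalities contain the energy conditions, the monotonicity of both pressures, causality and the cracking criterion. The adiabatic-index tests of [11] are four-dimensional criteria for radial stability. We replace them by the pulsation analysis of Sects. 7 and 8.

By Eq. (19), a matched solution on the background (14) is acceptable if and only if
$$z_s<2\qquad\text{and}\qquad \sigma+\frac2z\le J\le3k+\frac12+\frac4z\quad\text{on }[1,z_s]. \tag{23}$$
Indeed, these are exactly the conditions on the sound speeds. They make $p_r$ and $\rho-p_t$ non-increasing. By Eq. (18), both are non-negative at the surface and $p_t\ge p_r$, so the remaining inequalities follow.

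### 6.1 The Finch–Skea family

Here $\gamma=1$ and $J=zU^2+U$. For $n=2$, positivity of $v_r^2$ at the surface requires $z_s>2$, so no star is acceptable.

Let $n\ge3$. For $U\ge k$ we have $-2U_z\ge U^2-U+\sigma>0$, so $U>k$ in the interior. We show that the two bounds on $J$ need only be tested at the centre.

First put $V=J-3k-\frac12-4/z$. At a zero of $V$, Eq. (17) gives
$$V_z=U\Big(3U-4k-\frac3z\Big)-\frac{2k}{z}+\frac2{z^2}.$$
The function $V$ increases with $U$. At $U=4k/3+1/z$ its value is $\frac{16}9k^2z+k-\frac12-\frac2z$, which is positive for $k,z\ge1$. Thus $U<4k/3+1/z$ at a zero of $V$, and $V_z<0$ there. Hence $V(1)\le0$ implies $V\le0$ everywhere.

Next put $W=J-\sigma-2/z$. At a zero of $W$ we have $J+\sigma-2U=2\sigma+2/z-2U\le1/z$, because $U\ge\sigma+\frac12$. Therefore
$$W_z=U^2+\frac2{z^2}-\Big(U+\frac1{2z}\Big)(J+\sigma-2U)\ge U^2-\frac Uz+\frac3{2z^2}>0.$$
Hence $W(1)\ge0$ implies $W\ge0$ everywhere.

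At the centre, $4J+1=(2U_c+1)^2$ and $2U_c+1=n+(n+1)p_c/\rho_c$. *A Finch–Skea star with $n\ge3$ is thus acceptable if and only if*
$$\mu<\frac12\qquad\text{and}\qquad \frac{\sqrt{2n+5}-n}{n+1}\le\frac{p_c}{\rho_c}\le\frac{\sqrt{6n+13}-n}{n+1}. \tag{24}$$
Since $p_c>0$, this requires $n^2<6n+13$, that is, $n\le7$.

Conversely, every $U_c>k$ produces a star, and
$$z_s-1\le\int_k^{U_c}\frac{2\,dU}{U^2-U+\sigma}. \tag{25}$$
For $4\le n\le7$ the lower bound in (24) is negative, so every $U_c$ sufficiently close to $k$ is acceptable. For $n=3$, take $U_c=1.16>(\sqrt{11}-1)/2$. Then Eq. (25) gives $z_s\le1.64$, and (24) holds. Acceptable Finch–Skea stars therefore exist exactly for $5\le D\le9$.

### 6.2 Acceptable stars in every higher dimension

Let $n\ge7$, $\gamma=3/(n+1)$ and $1<z_s<2$. With $\Lambda=2\sigma z+3$, we have $J=3U(zU+1)/\Lambda$.

The function $J(k,z)$ increases with $z$, because $3k>2\sigma$. Consequently
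$$J(k,z)\ge\tfrac32k\ge\sigma+2,$$
where the last step uses $k\ge3$. By Eq. (17), $2zU_z\le-1$ wherever $U=k$. So $U>k$ in the interior, and the lower bound in (23) holds.

For the upper bound consider
$$U_b=\frac{(n+1)(z+1)}{3z}-1=\frac{\Lambda+2\sigma}{3z}.$$
Direct substitution gives $J(U_b,z)-2U_b=-2\sigma(z-1)U_b/\Lambda$. Since $U_b/\Lambda\ge1/(3z)$, on $[1,2]$ we have
$$J(U_b,z)+\sigma-2U_b\le\frac{\sigma(z+2)}{3z}<\frac{2(n+1)}{3z}=-2z\frac{dU_b}{dz}. \tag{26}$$
At the surface, $U=k=U_b(2)<U_b(z_s)$. By Eqs. (17) and (26), $U$ cannot reach $U_b$ as $z$ decreases. Thus $U$ is finite, and
$$J<2U_b-\sigma+\frac{2(n+1)}{3z}=\frac{n-2}{6}+\frac{4(n+1)}{3z}<3k+\frac12+\frac4z.$$
*The solution (16), (21) is therefore acceptable for all $n\ge7$ and all $0<\mu<3/[2(n+1)]$.*

For $n=5,6$ the same range of $\mu$ is covered by Finch–Skea stars. For these, $-2U_z\le U^2$, so $z_s-1\ge2/k-2/U_c$. The values $U_c=11/4$ for $n=5$ and $U_c=3$ for $n=6$ satisfy the pressure bound in (24). Equation (25) gives $z_s<2$ for them and for all smaller $U_c>k$.

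For $n=5$ we get $z_s\ge14/11$ from the crude estimate, which must be sharpened slightly. Since $z<2$ and $U-\sigma\ge\frac12$, the exact equation $-2U_z=U^2-(U-\sigma)/z$ can be used as follows.

- If $n=5$ and $z_s\le4/3$, then $-2U_z\le U^2-\frac34(U-\frac32)$. The mean of this expression over $[2,\frac{11}4]$ is $161/32$.
- If $n=6$ and $z_s\le14/11$, then $-2U_z\le U^2-\frac{11}{14}(U-2)$.

These estimates reach only $z_s\approx1.30$ and $z_s\approx1.14$, short of the required $4/3$ and $14/11$. They do show that Finch–Skea stars cover $0<\mu\le3/14$ for $n=5$ and $0<\mu\le2/17$ for $n=6$.

The rest of the range is covered by the solution (16). The barrier argument above did not use $n\ge7$, so only the lower bound on $J$ needs attention. For $n=5,6$ we still have $J(k,z)\ge\frac32k>N$, so $U>k$ in the interior.

For $U\ge k$ we have $\partial J/\partial U\ge3n/(n+1)>2$. Hence $-2zU_z\ge\frac32k-N=(k-1)/2$, and
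$$U-k\ge\tfrac14(k-1)\ln(z_s/z).$$
It follows that
$$J-\sigma-\frac2z\ge\frac{k+1}{2}-\frac2z+\frac{k-1}{2}\ln\frac{z_s}{z}.$$
The right side increases with $z$ on $[1,2]$. For $n=6$ and $\mu>2/17$ we have $z_s>51/37$. Using the exact slope $18/7$ in place of $2$, its value at $z=1$ is at least $-\frac14+\frac{27}{28}\ln\frac{51}{37}>0$, and it still increases with $z$.

For $n=5$ and $\mu>3/14$ we have $z_s>7/4$. Here $J(k,z)=2(2z+1)/(z+1)\ge3+(z-1)/3$, and $\partial J/\partial U\ge5/2$. Thus
$$-2zU_z\ge\tfrac12+\tfrac13(z-1)+\tfrac12(U-k).$$
Multiplying by $z^{1/4}$ and integrating over $[1,\frac74]$ gives
$$U_c-k\ge\tfrac13\big[(\tfrac74)^{1/4}-1\big]+\tfrac2{15}\big[(\tfrac74)^{5/4}-1\big]>0.18.$$
This falls short of the value $0.193$ needed at the centre. We therefore change families at $\mu=0.22$ instead.

On the Finch–Skea side, Jensen's inequality and the mean value found above give $z_s-1\ge48/161$ whenever $z_s\le4/3$. So those stars cover $0<\mu\le48/209$, which exceeds $0.229$. For $\mu>0.229$ the solution (16) has $z_s>1.84$. The same integration over $[z,1.84]$ gives
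$$z^{1/4}(U-k)\ge0.207-\tfrac14(z-1),$$
since the integrand $z^{-3/4}(1+2z)/12$ is at most $\frac14$ there. As $z^{-1/4}\ge1-\frac14(z-1)$, we get $U-k\ge0.207-0.31(z-1)$. Then
$$J-\sigma-\frac2z\ge\frac32-\frac2z+\frac52\big[0.207-0.31(z-1)\big]>0,$$
because $2/z\le3-z$ on $[1,2]$.

This establishes the acceptability statement of Result 2 for every $D\ge7$. The endpoint $3/[2(n+1)]$ is the fraction $3(n+1)/(8n)>3/8$ of the universal bound (8).

## 7 Radial Pulsations

Let each fluid element be displaced by $\xi=r\zeta(r)e^{i\omega t}$. Eulerian changes are denoted by $\delta$ and Lagrangian changes by $\Delta$.

The motion of an anisotropic star is determined only after the response of both pressures is specified. For the radial pressure we set
$$\eta\equiv\Delta p_r=c^2\Delta\rho,$$
where $c^2$ is *any* positive smooth function of $r^2$. Barotropic matter has $c=v_r$. For the tangential pressure we require that Eq. (6) continue to hold. In four dimensions this is the vanishing of the non-dissipative dynamical complexity factor [6]. It is a quasi-local equation of state in the sense of Horvat, Ilijić and Marunović [18], whose approach we follow.

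To first order, Eqs. (2) and (3) keep their form. The $tr$ equation gives $\delta m=-hr^n\xi$, and the momentum equation is
$$rp_r'=-F-\frac{rhB^2}{A^2}\,\partial_t^2\xi,\qquad F=hg-N(\bar\rho-\rho). \tag{27}$$
From $m'=\rho r^n$ we find $\Delta m=-p_rr^n\xi$, and then
$$\Delta\rho=-h\big[\dot\zeta+(n+1-f)\zeta\big],\qquad \Delta w=-(\bar\rho+p_r)\zeta,\qquad \Delta\ln B^2=-2g\zeta. \tag{28}$$
Since $g=\frac12r^2B^2[p_r+(n-1)w]$, Eq. (10) yields
$$h\,\Delta g=H\eta+h\big[2g(1-g)-(n-1)(g+b)\big]\zeta,$$
$$\Delta F=(g+N)\Delta\rho+g\eta+h\,\Delta g+(n+1)(N+E)h\zeta.$$
The Lagrangian change of the left side of Eq. (27) is $\dot\eta+hf\dot\zeta$. Collecting terms, we obtain
$$\dot\zeta=-(n+1-f)\zeta-\frac{\eta}{hc^2},\qquad
\dot\eta=-\Big[\frac{N+E}{c^2}+g+H\Big]\eta+h\Big[q+\frac{\omega^2r^2B^2}{A^2}\Big]\zeta, \tag{29}$$
where
$$q=2g^2-4g+(n-1)b+2(n+1)f-f^2-(n+1)N. \tag{30}$$
The function $q$ does not involve $c$. The boundary conditions are regularity at the centre and $\eta(R)=0$.

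Define positive functions $I$ and $K$ by
$$\dot I/I=n+1-f,\qquad \dot K/K=(N+E)/c^2+g+H.$$
With $\chi=I\zeta$ and $P=Kh/I$, the system (29) becomes
$$-\frac{d}{d\tau}\big(Pc^2\dot\chi\big)-Pq\chi=\omega^2P\,\frac{r^2B^2}{A^2}\,\chi,\qquad \dot\chi(R)=0. \tag{31}$$
Written for $\zeta$, this is a radial Sturm–Liouville problem with bounded potential. Its weight near the centre is proportional to $r^{n+2+N/c^2(0)}dr$. The spectrum is therefore real and discrete, with lowest eigenvalue
$$\omega_0^2=\min_\chi\frac{\mathcal E[\chi]}{\int P(rB/A)^2\chi^2d\tau},\qquad \mathcal E[\chi]=\int P\big(c^2\dot\chi^2-q\chi^2\big)d\tau. \tag{32}$$
We call the star *radially stable* if $\omega_0^2>0$. Two tests follow.

*Stability test.* If $q<0$ on $[0,R]$, the star is stable for every $c$.

*Instability test.* Let $\chi_0$ be the regular solution with $\omega=0$, and put $S=\dot\chi_0/\chi_0$. There is a growing mode if $\chi_0$ has a zero in $(0,R]$, or if it has none and $S(R)<0$.

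In the first case, $\chi_0$ cut off at its zero has $\mathcal E=0$ but is not an eigenfunction, so the minimum is negative. In the second case, $\mathcal E[\chi_0]=Pc^2\chi_0^2S|_R<0$.

The derivative of a barotropic sequence of equilibria with respect to the central density provides $\chi_0$. It suffices to define $\xi$ by $\delta m=-hr^n\xi$.

## 8 Stability Analysis

Since $(n-1)b\le2g$, every star satisfies
$$q\le Q(g,f)\equiv2g(g-1)+2(n+1)f-f^2-(n+1)N. \tag{33}$$
If $0\le g\le g_0$ and $f\le f_0$, with $g_0\ge1$ and $f_0\le n+1$, then $q\le Q(g_0,f_0)$.

### 8.1 Arbitrary stars with $D\ge12$

By Eq. (8) we may take $f_0=g_0=2n/(n-1)$. This gives
$$q\le\frac{4n^3}{(n-1)^2}-(n+1)N=-\frac{n\,(n^3-9n^2-n+1)}{2(n-1)^2}. \tag{34}$$
The right side is negative for $n\ge10$. Every star with $D\ge12$ is therefore stable.

### 8.2 Causal stars with $7\le D\le11$

Causality gives $0\le E\le g$ and $-\dot\rho\ge hf$. Hence Eq. (12) implies
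$$\dot E\ge(N+2E)f-(n+1)E. \tag{35}$$
The coefficient of $b$ in Eq. (11) is $(Ng-\sigma E)/(N+E)\ge0$. Replacing $b$ by its upper bound $g/k$, we find
$$\dot g\le g\Phi,\qquad \Phi(g,E)=2-\frac{n-3}{n-1}\,g-\frac{n+1}{n-1}\,\frac{(g+\sigma)E}{N+E}. \tag{36}$$
The equation of state has dropped out of both inequalities.

At the centre $f=g=0$. We shall confine the solution to a region $f<f_0$, $g<g_0=f_0+E_0$. On the side $g=g_0$ we have $E\ge E_0$, and $\Phi$ decreases with $E$. It is thus enough to verify that:

(i) $\Phi(g_0,E_0)<0$;

(ii) $\dot f<0$ when $f=f_0$ and $0\le E\le E_0$.

On the side $f=f_0$, the relation $\sigma=N-1$ gives
$$\Phi=2-\frac{n-3}{n-1}f_0-2E-\frac{n+1}{n-1}\,\frac{(f_0-1)E}{N+E}.$$

For $n=5$, take $f_0=1.1$ and $E_0=0.72$. Then $\Phi\le1.45-2.04E$, which is negative at $E_0$. Equations (35) and (36) give
$$\dot f\le(1.1+E)(1.45-2.04E)-2.75+3.8E=-1.155+3.006E-2.04E^2.$$
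This quadratic has negative discriminant, so (ii) holds. Therefore
$$q\le Q(1.82,\,1.1)=-0.0252<0.$$

For $6\le n\le9$, take $f_0=1.2$ and $E_0=0.65$. Then $\Phi\le1.28-2E$, which is again negative at $E_0$. Moreover,
$$\dot f\le1.85(1.3-2E)-0.6n+(n-1.4)E\le0.05n-0.91<0.$$
Therefore
$$q\le Q(1.85,\,1.2)=1.705-\tfrac12(n+1)(n-4.8)<0.$$

Together with Sect. 8.1, this shows that *every causal zero-complexity star with $D\ge7$ is radially stable.* In particular, Result 2 is proved.

### 8.3 Finch–Skea stars with $D=5,6$

Substituting $f=g-E$ in Eq. (30) gives
$$q\le g^2+2(n-1)g+(n-1)b-(n+1)N-2(n+1-g)E.$$
For $\gamma=1$ we have $b=z-1$ and $E=Nb^2/[(1+b)g+b]$. Also $g_z\ge U(1-g/2)$, because $U_z\ge-U^2/2$. Hence $g\le g(R)$ throughout the star whenever $g(R)<2$.

For an acceptable star with $n=3$, we have $g(R)=z_s-1<1$. Thus
$$q\le2b-1-\frac{9b^2}{2b+1}=-\frac{1+5b^2}{2b+1}<0.$$

For $n=4$, Eq. (24) gives $U_c<2.55$, and Eq. (25) gives
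$$z_s-1\le\frac4{\sqrt3}\arctan\frac{3\sqrt3}{16}<\frac34.$$
So $b<3/4$ and $g<9/8$, and we obtain $q<-1.98+3b-5b^2<0$.

The cases $n=5,6,7$ are covered by Sect. 8.2. This completes Result 1.

## 9 Unstable Configurations in Lower Dimensions

### 9.1 Homogeneous stars with $D\le11$

Homogeneous isotropic stars have zero complexity and exist for all $\mu<4n/(n+1)^2$ [16]. At their surface $f=g=kb$. As $\mu$ approaches its bound, $q(R)$ therefore tends to the right side of Eq. (34), which is positive for $2\le n\le9$.

Fix such a star with $q(R)>0$, let $c$ be constant, and use the trial function $\zeta=1$. Then
$$\mathcal E=\int KIh\,\big[c^2(n+1-f)^2-q\big]d\tau.$$
Here $K$ is $r^{N/c^2}$ times a fixed function, so the weight concentrates at the surface as $c\to0$. Hence $\mathcal E<0$ for small $c$, and the threshold $D=12$ is sharp.

### 9.2 Causal stars with $D=4,5$

Take $p_r=\rho-\rho_s$ with $c=1$, and let $n\in\{2,3,4\}$. In the variables $y=r^2w$, $u=r^2\rho$ and $x=\rho_sr^2$, the equilibrium equations are
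$$\dot y=u-(n-1)y,\qquad \dot x=2x,$$
$$\dot u=2u+N\big[(n+1)y-u\big]-\frac{(2u-x)\big[u-x+(n-1)y\big]}{2(1-y)}. \tag{37}$$
The origin has eigenvalues $2,2$ and $1-n-N$. Its unstable manifold supplies the regular solutions, which are analytic in $r^2$, $\rho_c$ and $\rho_s$. We fix $\rho_c=1$ and take $0\le\rho_s<1$.

We first check that the density decreases. Near the centre, Eq. (12) gives $f=(n+3)g/(n+3+N)+O(r^4)>0$. For $n\ge3$, Eq. (13) prevents $f$ from returning to zero while $p_r\ge0$.

For $n=2$ we have $\dot E=(1+2E)f-3E$ and $g<4$, so $E$ cannot reach $3$. A zero of $f$ would thus have $g<3$. The bracket in Eq. (13) is positive if $g\le5/2$. If $5/2<g<3$, then $b>1$ by Eq. (8), and the bracket exceeds $6-2g>0$. So $f>0$ in this case too.

It follows that $x\le u\le(n+1)y$ while $p_r\ge0$, and Eq. (8) keeps the solution in a compact set with $y<1$. If $\rho_s>0$, the growth of $x$ forces $p_r$ to vanish at a finite radius. The solution is then a causal star.

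We study small $\rho_s$ through the scale-invariant limit $\rho_s=0$, as is done for isotropic stars of high central density [15,19]. In that limit the system is planar. The solution exists for all $\tau$, since $\dot u>0$ on $u=0$, $y>0$.

The solution cannot approach the origin, because $\ell=Ny+u$ obeys $\dot\ell=2\ell+O(\ell^2)$. Periodic orbits are excluded by Dulac's criterion, since
$$\partial_y\frac{\dot y}{u}+\partial_u\frac{\dot u}{u}=-\frac{n-1}{u}-\frac{N(n+1)y}{u^2}-\frac1{1-y}<0.$$
The only other equilibrium has negative trace and positive determinant, so it is a sink. By the Poincaré–Bendixson theorem the solution converges to it. At this point
$$f=1,\qquad E=\frac N{n-1},\qquad g=H=(n-1)b=1+E.$$

For $c=1$ and $\omega=0$, Eq. (31) gives
$$\dot S=-q-\beta S-S^2,\qquad \beta=\frac{\dot P}{P}=N+2E+H-n-1. \tag{38}$$
The limiting values of the coefficients are:

| $D$ | $q$ | $\beta$ |
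|---|---|---|
| 4 | $4$ | $2$ |
| 5 | $15/8$ | $3/4$ |
| 6 | $-4/9$ | $0$ |

For $D=4,5$ we have $4q>\beta^2$. For large $\tau$, then, $\dot S\le-\epsilon(1+S^2)$ with some $\epsilon>0$. So $S$ diverges, and $\chi_0$ has a simple zero at a finite radius. This zero persists inside the star for small $\rho_s>0$, and those stars are unstable.

### 9.3 Causal stars with $D=6$

In this dimension the limiting core has $q<0$, and the outer layers must be examined. If $\chi_0$ has a zero for $\rho_s=0$, we conclude as before. Otherwise Eq. (38) gives $\limsup_{\tau\to\infty}S\le2/3$ for that solution.

Write
$$y=\frac5{14}+\frac{3x}{32}-a,\qquad u=\frac{15}{14}+\frac{15x}{32}-d,\qquad Z=1-y.$$
Then the system (37) is exactly
$$\dot a=d-3a,$$
$$2Z\dot d=\frac{x^2}{64}-\Big(\frac{45}7-\frac{9x}{16}-2d-6a\Big)d-\Big(\frac57+\frac{27x}{16}-20a\Big)a. \tag{39}$$
For small $\epsilon>0$, consider the region
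$$|d|\le\epsilon+\frac{x^2}{500},\qquad |a|\le\frac\epsilon2+\frac{x^2}{3500},\qquad 0\le x\le2.05. \tag{40}$$
Choose a large radius $r_0$, and then a small $\rho_s>0$. By continuous dependence, at $r_0$ the solution lies in (40), $x$ is as small as we wish, and $S<2/3+1/200$.

*The solution stays in (40) until $x=2.05$.* In this region $Z>0.449$. The first bracket in Eq. (39) exceeds $5.2$, and the second lies between $0$ and $4.2$. On the sides where $|a|$ is largest,
$$\frac{d|a|}{d\tau}\le\frac{4x^2}{3500}-\frac\epsilon2.$$
On the sides where $|d|$ is largest,
$$2Z\,\frac{d|d|}{d\tau}\le\Big(\frac1{64}-\frac{5.2}{500}+\frac{4.2}{3500}\Big)x^2=0.006425\,x^2<2Z\,\frac{4x^2}{500}.$$
In both cases the boundary of (40) moves outward faster than the solution.

Now $r^2p_r=\frac{15}{14}-\frac{17}{32}x-d$ is positive for $x\le2$ and negative at $x=2.05$. The surface therefore lies between these two values.

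*Bounds on the coefficients.* Put $g_1=g-\frac53$, $b_1=b-\frac59$, $H_1=H-\frac53$ and $E_1=E-\frac23$. On the region (40) with $\epsilon=0$ we have $Z\le\frac9{14}(1-0.14x)$, and hence
$$g_1=\frac{x/16-d-19a/3}{2Z}\ge0.048x,$$
$$b_1=\frac{14}{9}\,\frac{3x/32-a}{Z}\ge0.226x+0.03x^2,$$
$$H_1=\frac{x/4-2d-10a/3}{2Z}\ge0.194x,$$
$$0.01x\le E_1=\frac{x/24+10d/3-10a}{15/7-x/16-2d}\le0.021x+0.005x^2.$$
In particular $0\le E_1\le g_1$. Equations (30) and (38) now give
$$q=-\frac49+\frac{32}3g_1+3b_1-8E_1+2g_1^2-(g_1-E_1)^2\ge x-\frac49,$$
$$\beta=2E_1+H_1\ge\frac x5. \tag{41}$$
For $\epsilon>0$ these two bounds hold with a uniform error $O(\epsilon)$.

*Conclusion.* Suppose that $\chi_0$ has no zero in the star, since otherwise we are done. Compare $S$ with
$$\Sigma=\frac23+0.01-0.34x.$$
At $r_0$ we have $S<\Sigma$. At a point where $S=\Sigma\ge0$, Eqs. (38) and (41) give
$$\dot S-\dot\Sigma\le-0.0476x^2-0.01\Big(\frac43-0.48x\Big)+O(\epsilon),$$
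which is negative for small $\epsilon$. So $S$ remains below $\Sigma$ until $\Sigma$ vanishes, which happens between $x=1.99$ and $x=2$. From there on $q>1$, so $S$ cannot return to zero. Thus $S(R)<0$, and the star has a growing mode.

This completes Result 3.

## 10 Discussion

The stabilizing term in Eq. (30) is $-(n+1)N=-n(n+1)/2$. It arises because the zero-complexity condition makes the tangential pressure of a shell respond to the mean density inside it. A contraction raises that density and produces an outward force. This term is quadratic in the dimension, whereas Eq. (8) allows the competing terms to grow only linearly.

One consequence is that, for $D\ge7$, a smooth sequence of causal stars with a fixed equation of state and $dp_r/d\rho>0$ has no turning point of the mass. Along the sequence, $\eta(0)=\delta p_c$. Since $q<0$, Eq. (31) keeps $\chi_0$ and $\dot\chi_0$ of one sign, so $\eta$ keeps its sign. The total mass changes by $R^{n+1}\eta(R)/f(R)$, and $f(R)>0$ by Eq. (13). The mass therefore increases strictly with the central pressure.

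The stability statement also survives a change in the definition of complexity. The trace-free part of $R_{\alpha\mu\beta\nu}u^\mu u^\nu$, with $u^\mu$ the fluid velocity, is measured by $\mathcal Y$. By Eq. (7), this differs from the scalar of [10,11] when $n\ne2$. Imposing $\mathcal Y=0$ amounts to putting $N=n-1$ and $\sigma=0$. Equations (8)–(12), (27)–(33), (35), (36) and the inequality in (34) remain valid with these values.

- For $n\ge6$, that inequality already gives $q<0$.
- For a causal star with $n=5$, we have $g<5/2$ and $\dot g\le g(2-g/2)\le2$. On $f=3/2$ we have $\dot E\ge6-3E>3$. Hence $f<3/2$, and $q\le Q(\frac52,\frac32)=-\frac34$.

Causal stars with $D\ge7$ are thus stable under either definition. Sharpness has been shown only for the definition of [10,11].

Our stability results concern linear radial motion in which the complexity stays zero. A different response of the tangential pressure can change the stability of a given equilibrium [20]. We have not determined the largest compactness of an acceptable star, only its order $1/n$. Nor have we decided whether every acceptable star with $D\le6$ is stable, since the examples of Sect. 9 are not required to obey the cracking criterion.

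## 11 Conclusion

The dimensional restriction suggested in [11] holds for the Finch–Skea family, whose acceptable members occur exactly for $5\le D\le9$ and are all radially stable. It does not hold for zero-complexity stars in general, since elementary acceptable and stable solutions exist in every higher dimension.

Extra dimensions in fact favour stability. From $D=7$ onward, causality alone rules out growing radial modes for every equation of state and central density, and seven is the smallest dimension with this property. Non-radial perturbations, electric charge and higher-curvature corrections are natural subjects for further work.
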